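\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}[1]{\mathrm e^{#1}}
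\newcommand{\wt}{\widetilde}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\etaM}{\eta_{\mathrm M}}
\newcommand{\cI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}

\title[The edge local law for addition of random matrices]{A short proof of the
local law for addition of random matrices at the regular edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be deterministic Hermitian matrices and let $U$ be Haar
distributed. Bao, Erd\H{o}s and Schnelli proved the optimal local law and
eigenvalue rigidity for $A+UBU^*$ at a square-root edge of the free additive
convolution. We give a short, self-contained proof of these theorems. The error in
the subordination equations is the divergence of a vector field on the group, and
a single change of variables bounds it with optimal precision, for arbitrary
weights and without a priori information on the Green function. The rest of the
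argument is deterministic and reduces to a scalar quadratic inequality. The
unitary and the orthogonal case are treated together.
\end{abstract}

\maketitle

\section{Introduction}

By Voiculescu's theorem \cite{Voi91}, the eigenvalue distribution of
$H=A+UBU^*$, with $U$ a Haar unitary of large size $N$, is close to the free
additive convolution $\mu_A\boxplus\mu_B$ of the eigenvalue distributions of $A$
and $B$. Pastur and Vasilchuk \cite{PV} found a proof by Green functions. A
\emph{local law} extends this approximation to spectral windows that shrink with
$N$. After results on intermediate scales \cite{Kar,BES15}, Bao, Erd\H{o}s and
Schnelli reached the optimal scale \cite{BES15b} and the optimal precision
\cite{BES16} in the bulk, and then settled the case of a regular, that is,
square-root, edge in \cite{BES}.

At the edge the subordination equations defining $\mu_A\boxplus\mu_B$ are
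unstable, so the error with which the Green function satisfies them has to be
known very accurately. In \cite{BES} this accuracy is gained in stages. A partial
randomness decomposition of $U$ and recursive moment estimates give an entry-wise
law, then a rough fluctuation averaging, and then an optimal one for two special
linear combinations. Their a priori hypotheses are verified by a weak local law,
for which the estimates are repeated with cutoffs. The later edge local laws for
related Haar models that we are aware of \cite{DJ,JP} rely on the same
decomposition.

In this paper we prove the main theorem of \cite{BES}, Theorem~2.5 there, and its
consequence, the edge rigidity of Theorem~2.6 there, without any of these steps.
Our assumptions are somewhat weaker, the weights may be arbitrary bounded
matrices, and the losses in the local law are logarithmic. No result of \cite{BES}
and no other local law is used. The only facts quoted from free probability are the
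classical ones in Proposition~\ref{p.classical}.

The key point is the following. With $G=(H-z)^{-1}$, the error in the subordination
equations, tested against a matrix $D$, is $N^{-2}$ times the divergence of the
vector field $GD$ on the group. Move $U$ a little along this field. The Jacobian of
the move has mean one. Its logarithm is the divergence, up to a second order term
governed by the Hilbert--Schmidt norm of the derivative of the field. That norm is
at most $C\Tr|G|^2=C\Im\Tr G/\Im z$. Thus the error bound automatically contains
the local density of states, which is the factor needed to offset the instability.

This change of variables is not new. Collins, Guionnet and Maurel-Segala
\cite[Section~2.1]{CGM} computed its Jacobian for polynomial vector fields and
deduced concentration of the Schwinger--Dyson equations on the global scale; see
also Guionnet and Novak \cite{GN}. What we add is to apply it to the Green function
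on local scales, keeping the second order term as a \emph{random} variable in the
exponent. That a divergence is controlled by the Hilbert--Schmidt norm of the
derivative is familiar from Meyer's inequality in Malliavin calculus, and an optimal
local law for $\beta$-ensembles was derived from loop equations by Bourgade, Mody
and Pain \cite{BMP}. On the deterministic side we use inverse Stieltjes transforms,
in other words Voiculescu's $R$-transform \cite{Voi86}; they were used to describe
edges in \cite{Ahn}. The ratio $R_\iota$ in Lemma~\ref{l.K} also appears in
\cite[Section~3]{BES}. Lemma~\ref{l.global} is a quantitative form of the fixed
point approach of Belinschi and Bercovici \cite{BB}. The continuity argument and the
exclusion of outliers follow the usual pattern, see \cite{EKYY,BES}.

The results are stated in Section~\ref{s.results}. Section~\ref{s.sub} contains the
analysis of the free convolution, and Section~\ref{s.structure} introduces the basic
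identity. All the probability is in Section~\ref{s.FA}. Sections~\ref{s.law}
and~\ref{s.rig} complete the proofs.

\smallskip
\emph{Notation:} The letters $c$ and $C$ stand for positive constants independent of
$N$, and $a\sim b$ means $cb\le a\le Cb$. We always take $N$ sufficiently large.
We write $\Tr$ for the trace and $\tr=N^{-1}\Tr$. For matrices, and for linear maps
on spaces of matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the
unnormalized Hilbert--Schmidt norm. Points of the upper half-plane $\C^+$ are
written $z=E+\ii\eta$.

\section{The model and the main results}\label{s.results}

\subsection{Model and assumptions}
Let $A=\mathrm{diag}(a_1,\dots,a_N)$ and $B=\mathrm{diag}(b_1,\dots,b_N)$ be real
and deterministic. Let $U$ be Haar distributed on $\mathbb G$, which is either the
unitary group $\mathcal U(N)$ or the orthogonal group $\mathcal O(N)$. Set
\[
 \wt B:=UBU^*,\qquad H:=A+\wt B,\qquad G(z):=(H-z)^{-1},
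\]
and let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H$. The empirical
eigenvalue distributions are denoted by $\mu_A,\mu_B,\mu_H$. For a probability
measure $\mu$ put
\[
 m_\mu(z):=\int\frac{\dd\mu(x)}{x-z}\quad(z\notin\supp\mu),\qquad
 F_\mu(z):=-\frac1{m_\mu(z)}\quad(z\in\C^+).
\]
We abbreviate $m_{\mu_A}$ to $m_A$, and so on; thus $m_H=\tr G$.

Let $\mu_\alpha,\mu_\beta$ be compactly supported probability measures, independent
of $N$, and let $E_-^\alpha,E_-^\beta$ be the lower endpoints of their supports.

\begin{assumption}\label{a.1}
For $\iota=\alpha,\beta$ we have $\mu_\iota(\{E_-^\iota\})=0$ and
$\int(x-E_-^\iota)^{-2}\,\dd\mu_\iota(x)=\infty$.
\end{assumption}

\begin{assumption}\label{a.2}
We have $\|A\|,\|B\|\le C$. For every $\epsilon>0$ and all large $N$,
\[
 \bd:=d_L(\mu_A,\mu_\alpha)+d_L(\mu_B,\mu_\beta)\le N^{-1+\epsilon},\qquad
 \min_ia_i\ge E_-^\alpha-\epsilon,\qquad\min_ib_i\ge E_-^\beta-\epsilon,
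\]
where $d_L$ is the L\'evy distance.
\end{assumption}

Assumption~\ref{a.2} is Assumption~2.2 of \cite{BES}. Assumption~\ref{a.1} follows
from Assumption~2.1 of \cite{BES}, under which $\mu_\iota$ has a density comparable
to $(x-E_-^\iota)^{t}$ near $E_-^\iota$, for some $t\in(-1,1)$. The conditions made
there on connected supports and on a bounded Stieltjes transform are not needed.

We shall use the following classical facts.

\begin{pro}\label{p.classical}
Let $\mu_j$ be a probability measure on $[-L_j,L_j]$, for $j=1,2$.
\begin{itemize}
\item[$(i)$] \emph{(\cite[Theorem~4.1]{BB}, \cite[Theorem~2.1]{CG})} There are
analytic subordination functions $\omega_1,\omega_2:\C^+\to\C^+$ with
$\Im\omega_j(z)\ge\Im z$ and
\begin{equation}\label{e.sub}
 F_{\mu_1\boxplus\mu_2}(z)=F_{\mu_1}(\omega_2(z))=F_{\mu_2}(\omega_1(z))
 =\omega_1(z)+\omega_2(z)-z.
\end{equation}
\item[$(ii)$] \emph{(\cite{Voi86})}
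$\supp\mu_1\boxplus\mu_2\subset[-L_1-L_2,L_1+L_2]$.
\item[$(iii)$] \emph{(Nevanlinna representation, see \cite{Maa})} There is a positive
measure $\widehat\mu_j$ on $\R$, whose total mass is the variance of $\mu_j$, such that
$F_{\mu_j}(w)-w=-\int x\,\dd\mu_j(x)+\int(x-w)^{-1}\dd\widehat\mu_j(x)$ on $\C^+$.
\item[$(iv)$] \emph{(\cite[Proposition~4.13]{BV})} For any probability measures
$\nu_1,\nu_2$ on $\R$,
$d_L(\mu_1\boxplus\mu_2,\nu_1\boxplus\nu_2)\le d_L(\mu_1,\nu_1)+d_L(\mu_2,\nu_2)$.
\end{itemize}
\end{pro}

For $(\mu_1,\mu_2)=(\mu_A,\mu_B)$ we write $(\omega_A,\omega_B)$ for
$(\omega_1,\omega_2)$, and
\[
 m:=m_{\mu_A\boxplus\mu_B}=m_A(\omega_B)=m_B(\omega_A).
\]
Finally, $E_-:=\inf\supp\mu_\alpha\boxplus\mu_\beta$.

\subsection{Main results}
Let $\mathcal K:=\|A\|+\|B\|+1$, $\kappa:=|E-E_-|$ and
\[
 \mathcal D_\tau(a,b):=\{z\in\C^+:\ -\mathcal K\le E\le E_-+\tau,\ a\le\eta\le b\}.
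\]
We write $\mathcal X\prec\mathcal Y$ if
$\P(\mathcal X>N^\epsilon\mathcal Y)\le N^{-p}$ for all $\epsilon,p>0$ and
$N\ge N_0(\epsilon,p)$. The bound is uniform in a parameter if $N_0$ does not depend
on it.

\begin{thm}[Local law at the regular edge]\label{t.law}
Let Assumptions~\ref{a.1} and~\ref{a.2} hold, and let $\tau>0$ be a sufficiently
small constant. Fix any $\gamma,\varepsilon,\etaM>0$. Then, uniformly in
deterministic $N\times N$ complex matrices $D$ with $\|D\|\le1$ and in
$z\in\mathcal D_\tau(N^{-1+\gamma},\etaM)$,
\begin{equation}\label{e.law}
 \Big|\tr D\Big(G(z)-\frac1{A-\omega_B(z)}\Big)\Big|\prec\frac1{N\eta},
 \qquad\text{in particular}\qquad|m_H(z)-m(z)|\prec\frac1{N\eta}.
\end{equation}
Uniformly in $z\in\mathcal D_\tau(0,\etaM)$ with $E\le E_--N^{-2/3+\varepsilon}$,
\begin{equation}\label{e.out}
 |m_H(z)-m(z)|\prec\frac1{N(\kappa+\eta)}.
\end{equation}
\end{thm}

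Theorem~2.5 of \cite{BES} is the case $D=\mathrm{diag}(d_1,\dots,d_N)$. Next, let
$\gamma_i^*$ and $\gamma_i$ be the smallest points at which the distribution functions
of $\mu_A\boxplus\mu_B$ and of $\mu_\alpha\boxplus\mu_\beta$, respectively, reach $i/N$.

\begin{thm}[Rigidity at the lower edge]\label{t.rig}
Let Assumptions~\ref{a.1} and~\ref{a.2} hold, and let $c>0$ be sufficiently small.
Then, uniformly in $1\le i\le cN$,
\[
 |\lambda_i-\gamma_i^*|+|\lambda_i-\gamma_i|\prec i^{-1/3}N^{-2/3}.
\]
\end{thm}

\begin{rem}
The upper edge is obtained by changing the signs of $A$ and $B$. Our proof does not
pass through estimates on individual entries of $G$, which are an intermediate step
in \cite{BES}, and it does not reprove them. Nor do we discuss the bulk law of
\cite{BES16}, which is combined with the two theorems above in
\cite[Corollary~2.8]{BES}.
\end{rem}

\section{The subordination equations at the regular edge}\label{s.sub}

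Throughout, $L$ is a large constant such that $L\ge\mathcal K+1$ for all $N$, and
$\mu_\alpha,\mu_\beta$ are supported in $[-L/3,L/3]$. It is enlarged once, after
Lemma~\ref{l.K}. The main result of this section says that near the real axis, in a
suitable coordinate $v$, the subordination equations become the equation
$v^2=E_N-z$.

\begin{pro}\label{p.edge}
Let Assumptions~\ref{a.1} and~\ref{a.2} hold. Set
$E_N:=\inf\supp\mu_A\boxplus\mu_B$ and $s\equiv s(z):=\ii\sqrt{z-E_N}$, with the
principal branch, so that $s^2=E_N-z$ and $\Im s>0$ on $\C^+$. There are constants
$\tau,\delta\in(0,1)$ and analytic functions $\phi_N$ such that the following hold, with
\[
 \mathcal R:=\{z:\ -L\le E\le E_-+\tau,\ 0<\eta\le\tau\}.
\]
\begin{itemize}
\item[$(i)$] On $\mathcal R$ we have $|\omega_A|+|\omega_B|\le C$,
$\dist(\omega_B,\spec A)\ge c$ and $\dist(\omega_A,\spec B)\ge c$.
\item[$(ii)$] We have $|E_N-E_-|\le C\bd$. On $(-\infty,E_-+\tau]$ the measures
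$\mu_A\boxplus\mu_B$ and $\mu_\alpha\boxplus\mu_\beta$ have densities comparable to
$\sqrt{(x-E_N)_+}$ and $\sqrt{(x-E_-)_+}$, respectively.
\item[$(iii)$] Let $z\in\mathcal R$, and let $w_1,w_2\in\C$ satisfy
$\Delta:=|w_1-\omega_A(z)|+|w_2-\omega_B(z)|\le\delta$. Put
\[
 u:=-(w_1+w_2-z)^{-1},\qquad r:=|m_A(w_2)-u|+|m_B(w_1)-u|.
\]
Then $u$ lies in the domain of $\phi_N$, and $v:=\phi_N(u)$ satisfies
\begin{equation}\label{e.stab}
 |v^2-s^2|\le Cr,\qquad|\Im u|\le C|\Im v|,\qquad c|v-s|\le\Delta\le C(|v-s|+r).
\end{equation}
\end{itemize}
\end{pro}

We first treat spectral parameters away from the real axis. Then we locate the
limiting edge, and finally we prove the proposition.

\subsection{Uniqueness, and stability away from the real axis}

\begin{lem}\label{l.global}
Let $\mu_1,\mu_2$ be probability measures on $[-L,L]$, let $z\in\C^+$ and
$\omega_j=\omega_j(z)$. Then $|\omega_j|\le|z|+L+L^2/\eta$. For $w_1,w_2\in\C^+$ put
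\[
 r_1:=w_1+w_2-z-F_{\mu_1}(w_2),\qquad r_2:=w_1+w_2-z-F_{\mu_2}(w_1).
\]
If $|r_1|,|r_2|\le\eta$, then
\[
 |w_1-\omega_1|+|w_2-\omega_2|\le C(|r_1|+|r_2|),
\]
where $C$ depends only on $L$ and on a compact subset of $\C^+$ containing
$z,w_1,w_2$. In particular, $r_1=r_2=0$ forces $(w_1,w_2)=(\omega_1,\omega_2)$.
\end{lem}

\begin{proof}
Let $h(w):=F_{\mu_1}(w)-w$, so that $\omega_1=z+h(\omega_2)$ and
$w_1=z+h(w_2)+r_1$. Proposition~\ref{p.classical}$(iii)$ gives the bound on
$|\omega_1|$. By the Cauchy--Schwarz inequality it also gives
\[
 |h(w_2)-h(\omega_2)|\le|w_2-\omega_2|
 \Big(\frac{\Im h(w_2)}{\Im w_2}\,\frac{\Im h(\omega_2)}{\Im\omega_2}\Big)^{1/2}.
\]
Here $\Im h(w_2)\le\Im w_1$ and $\Im h(\omega_2)=\Im\omega_1-\eta$. With
$y_j:=(\Im w_j\Im\omega_j)^{1/2}$ and $q:=\max_j(1-\eta/\Im\omega_j)^{1/2}$ we obtain
\[
 \frac{|w_1-\omega_1|}{y_1}\le q\,\frac{|w_2-\omega_2|}{y_2}+\frac{|r_1|}{y_1}.
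\]
Everything holds also with the indices exchanged. Add the two inequalities, and use
that $y_j\sim1$ and $q\le1-c$ on compact sets.
\end{proof}

\subsection{The edge of $\mu_\alpha\boxplus\mu_\beta$}
For $\iota=\alpha,\beta$, the function $m_\iota$ has a positive derivative on
$(-\infty,E_-^\iota)$ and maps this half-line onto an interval $(0,u_\iota)$, with
$u_\iota\le\infty$. Let $k_\iota$ be its inverse, and define
\[
 K(u):=k_\alpha(u)+k_\beta(u)+\frac1u,\qquad0<u<\bar u:=\min\{u_\alpha,u_\beta\}.
\]

\begin{lem}\label{l.K}
There is $u_*\in(0,\bar u)$ such that $K'>0$ on $(0,u_*)$, $K'(u_*)=0$ and
$K''(u_*)<0$. Moreover, $K(u)\to-\infty$ as $u\downarrow0$.
\end{lem}

\begin{proof}
With $R_\iota:=m_\iota^2/m_\iota'$ we have
\begin{equation}\label{e.Kprime}
 u^2K'(u)=R_\alpha(k_\alpha(u))+R_\beta(k_\beta(u))-1.
\end{equation}
For $w<E_-^\iota$ let $M_j:=\int(x-w)^{-j}\dd\mu_\iota(x)$. Then $R_\iota=M_1^2/M_2$
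tends to $1$ as $w\to-\infty$. By Cauchy--Schwarz, and since $\mu_\iota$ is not a point
mass, $R_\iota'=2M_1(M_2^2-M_1M_3)/M_2^2<0$. For every $\epsilon>0$ we also have
\[
 M_1\le\big(\mu_\iota([E_-^\iota,E_-^\iota+\epsilon])\,M_2\big)^{1/2}+\epsilon^{-1}.
\]
By Assumption~\ref{a.1}, $M_2\to\infty$ as $w\uparrow E_-^\iota$, and there is no atom
at $E_-^\iota$. Hence $R_\iota(w)\to0$ in this limit.

So \eqref{e.Kprime} has a strictly negative derivative and tends to $1$ as
$u\downarrow0$. Its limit as $u\uparrow\bar u$ is negative, because one of the
$k_\iota(u)$ then tends to $E_-^\iota$. All claims follow.
\end{proof}

Put $E_*:=K(u_*)$; we shall see that $E_*=E_-$. Enlarge $L$ so that $L\ge|E_*|+2$.
Choose $u_0\in(0,u_*)$ with $K(u_0)<-L-1$, and let $\cI:=[u_0,u_*]$.

\subsection{Proof of Proposition~\ref{p.edge}}
Below, ``near'' an interval means on a complex neighborhood that does not depend on
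$N$. We use the elementary inversion Lemma~\ref{l.inv} twice.

\smallskip\noindent\textbf{Step 1: Inversion of $m_A$ and $m_B$.}
The interval $k_\alpha(\cI)$ is a compact subset of $(-\infty,E_-^\alpha)$. By
Assumption~\ref{a.2} it lies to the left of $\spec A$, at distance at least $c$. The
distribution functions of $\mu_A$ and $\mu_\alpha$ differ at $x$ by at most
$\mu_\alpha([x-\bd,x+\bd])+\bd$, hence by at most $C\bd$ in $L^1$. An integration by
parts gives $|m_A-m_\alpha|\le C\bd$ near $k_\alpha(\cI)$. By Lemma~\ref{l.inv}, $m_A$
is bi-Lipschitz near $k_\alpha(\cI)$, and it has an inverse $k_A$ near $\cI$ with
$|k_A-k_\alpha|\le C\bd$. The same applies to $B$. Therefore
\[
 K_N(u):=k_A(u)+k_B(u)+\frac1u=K(u)+O(\bd)\qquad\text{near }\cI.
\]

\smallskip\noindent\textbf{Step 2: The coordinate $\phi_N$.}
Let $u_N$ maximize $K_N$ on a small fixed real interval around $u_*$, and put
$e_N:=K_N(u_N)$. By Lemma~\ref{l.K}, $u_N\to u_*$, so $K_N'(u_N)=0$, and
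$|e_N-E_*|\le C\bd$. Taylor's formula gives
\[
 K_N(u)=e_N-(u-u_N)^2g_N(u),\qquad
 g_N(u):=-\int_0^1(1-t)K_N''\big(u_N+t(u-u_N)\big)\,\dd t.
\]
Near $\cI$, the functions $g_N$ converge uniformly to $g(u):=(E_*-K(u))/(u-u_*)^2$,
which is positive on $\cI$. Thus $\phi_N(u):=(u-u_N)\sqrt{g_N(u)}$ is analytic near
$\cI$, converges uniformly to $\phi(u):=(u-u_*)\sqrt{g(u)}$, and satisfies
\begin{equation}\label{e.normal}
 K_N=e_N-\phi_N^2.
\end{equation}
We have $\phi'=-K'/(2\phi)>0$ on $[u_0,u_*)$ and $\phi'(u_*)=\sqrt{g(u_*)}>0$. By
Lemma~\ref{l.inv}, $\phi_N$ is bi-Lipschitz near $\cI$ and has an inverse near
$\phi(\cI)\supset[-\sqrt{E_*+L+1},0]$. Each of the maps $k_A,k_B,\phi_N^{-1}$
preserves the sign of the imaginary part and, up to constants, its size.

\smallskip\noindent\textbf{Step 3: Identification.}
For the moment, define $s$ and $\mathcal R$ with $e_N$ and $E_*$ in place of $E_N$ and
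$E_-$. For $z\in\mathcal R$ we have $\dist(s,\phi(\cI))\le C\sqrt{\tau+\bd}$. So, for
small $\tau$, the point $\hat u:=\phi_N^{-1}(s)\in\C^+$ is defined and is as close to
$\cI$ as we wish. By \eqref{e.normal}, $K_N(\hat u)=z$. This says that
$w_1=k_B(\hat u)$ and $w_2=k_A(\hat u)$, which lie in $\C^+$, satisfy $r_1=r_2=0$ in
Lemma~\ref{l.global}. Hence
\begin{equation}\label{e.ident}
 m=\phi_N^{-1}(s),\qquad\omega_A=k_B(m),\qquad\omega_B=k_A(m)
 \qquad\text{on }\mathcal R.
\end{equation}
In particular, $m$ is bounded and $\Im m\sim\Im s$. By Stieltjes inversion and
Proposition~\ref{p.classical}$(ii)$, $\mu_A\boxplus\mu_B$ has a density comparable to
$\sqrt{(x-e_N)_+}$ on $(-\infty,E_*+\tau)$. Thus $e_N=E_N$. The same argument applies
with $(\mu_\alpha,\mu_\beta)$ in place of $(\mu_A,\mu_B)$, and shows that $E_*=E_-$.
After decreasing $\tau$, this proves $(ii)$. By \eqref{e.ident}, the points
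$m,\omega_A,\omega_B$ are as close to $\cI,k_\beta(\cI),k_\alpha(\cI)$, respectively,
as we wish if $\tau$ is small. This proves $(i)$.

\smallskip\noindent\textbf{Step 4: Stability.}
By \eqref{e.sub}, $|1/u-1/m|\le\Delta$, so $|u-m|\le C\Delta$ for small $\delta$. Hence,
for small $\tau$ and $\delta$, the points $u,w_1,w_2$ lie in the neighborhoods of
Steps~1 and~2. It follows that $|\Im u|\le C|\Im v|$ and
$|v-s|\sim|u-m|\le C\Delta$. Since $m_A$ and $m_B$ are bi-Lipschitz there,
\[
 |w_1-k_B(u)|+|w_2-k_A(u)|\le Cr.
\]
As $w_1+w_2+1/u=z$, this gives $|s^2-v^2|=|K_N(u)-z|\le Cr$. Together with
\eqref{e.ident}, it also gives $\Delta\le C(r+|u-m|)\le C(r+|v-s|)$. \qed

\section{General structure of the proof}\label{s.structure}

As in \cite{BES}, and going back to \cite{PV,Kar}, we use the \emph{approximate
subordination functions}
\[
 \omega_A^c:=z-\frac{\tr AG}{m_H},\qquad\omega_B^c:=z-\frac{\tr\wt BG}{m_H}.
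\]
They are continuous on $\C^+$, because $\Im m_H>0$. From $(A+\wt B-z)G=I$ we get
\begin{equation}\label{e.sum}
 \omega_A^c+\omega_B^c-z=-\frac1{m_H}.
\end{equation}
For a matrix $D$ define
\[
 Q(D):=\tr G\,\tr\wt BGD-\tr\wt BG\,\tr GD.
\]
For diagonal $D$ this is the average $N^{-1}\sum_id_iQ_i$ of \cite{BES}. Substituting
$\wt BG=I-(A-z)G$ in the first term gives
$Q(D)=m_H\tr\big(I-(A-\omega_B^c)G\big)D$. By cyclicity of the trace, if
$\omega_B^c\notin\spec A$, then
\begin{equation}\label{e.key}
 Q\Big(D\frac1{A-\omega_B^c}\Big)=-m_H\tr D\Big(G-\frac1{A-\omega_B^c}\Big).
\end{equation}

In Section~\ref{s.FA} we show that $|Q(D)|\le C\|D\|\,\xi(\Im m_H+\xi)$ with high
probability, where $\xi$ is $(N\eta)^{-1}$ up to a logarithm. By \eqref{e.sum} and
\eqref{e.key}, the pair $(\omega_A^c,\omega_B^c)$ then solves the subordination
equations with an error of this size. Proposition~\ref{p.edge} turns this into
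\[
 |v^2-s^2|\le C\xi(|\Im v|+\xi).
\]
This one inequality gives both the local law, in Section~\ref{s.law}, and the absence
of eigenvalues below the edge, in Section~\ref{s.rig}.

\section{Optimal fluctuation averaging for general weights}\label{s.FA}

The estimates of this section use only that $A$ and $B$ are bounded.

\begin{pro}\label{p.FA}
Let $b\ge1$ and $\|A\|,\|B\|\le b$. Let $z\in\C^+$ with $|z|\le b$, let $D$ be
deterministic, and let $\ell\ge1$. With probability at least $1-4N\e{-\ell^2}$,
\begin{equation}\label{e.FA}
 |Q(D)|\le C\|D\|\,\frac\ell{N\eta}\Big(\Im m_H+\frac\ell{N\eta}\Big),
\end{equation}
where $C$ depends only on $b$.
\end{pro}

We begin with some linear algebra. Let $\fg$ be the Lie algebra of $\mathbb G$. It
consists of the anti-Hermitian, respectively the real antisymmetric, matrices, and we
give it the inner product $\Re\Tr X^*Y$. An orthonormal basis $(X_a)$ of $\fg$ is also
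orthonormal in $M_N(\C)$ for the complex inner product $\Tr X^*Y$. In the unitary case
it is a basis of $M_N(\C)$. The map $X\mapsto YXZ$ on $M_N(\C)$ has Hilbert--Schmidt
norm $\|Y\|_2\|Z\|_2$ and trace $\Tr Y\Tr Z$. Hence, for all $Y,Z\in M_N(\C)$,
\begin{align}
 \sum_a\|YX_aZ\|_2^2&\le\|Y\|_2^2\|Z\|_2^2,\label{e.HS}\\
 \sum_a\Tr X_a^*YX_aZ&=
 \begin{cases}\Tr Y\Tr Z,&\mathbb G=\mathcal U(N),\\
 \frac12(\Tr Y\Tr Z-\Tr Y^{\mathsf T}Z),&\mathbb G=\mathcal O(N).\end{cases}
 \label{e.trace}
\end{align}
The last line is checked in the basis $(e_ie_j^*-e_je_i^*)/\sqrt2$, $i<j$.

For a smooth map $V:\mathbb G\to\fg$, define the linear map $J=J(U):\fg\to\fg$ and the
divergence by
\[
 JX:=\frac{\dd}{\dd\theta}\Big|_{\theta=0}V(\e{\theta X}U),\qquad\dv V:=\Tr J.
\]
The next lemma is the Jacobian computation of \cite[Lemma~2.1]{CGM}, with the remainder
estimated pointwise in the Hilbert--Schmidt norm.

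\begin{lem}\label{l.jac}
If $\|J\|\le\frac12$ everywhere on $\mathbb G$, then
\[
 \E\exp\big(\dv V-2\|J\|_2^2-N\|V\|_2^2\big)\le1.
\]
\end{lem}

\begin{proof}
Let $\Phi(U):=\e{V(U)}U$. By Duhamel's formula,
\[
 \frac{\dd}{\dd\theta}\Big|_{\theta=0}\Phi(\e{\theta X}U)
 =\e V(X+\Psi JX)\e{-V}\,\Phi(U),\qquad
 \Psi:=\int_0^1\e{-\theta\,\mathrm{ad}_V}\dd\theta,
\]
where $\mathrm{ad}_VY:=VY-YV$. Conjugation by $\e V$ is a rotation of $\fg$. So the
Jacobian of $\Phi$, with respect to the right-invariant volume form defining the Haar
measure, is $\det(I+\Psi J)$. The map $\Phi$ is homotopic to the identity, through
$U\mapsto\e{\theta V(U)}U$. By Stokes' theorem, pulling back by $\Phi$ does not change
the integral of the volume form. That is,
\begin{equation}\label{e.degree}
 \E\det(I+\Psi J)=1.
\end{equation}

Since $\Psi$ is an average of rotations, $\|\Psi\|\le1$. For a real linear map $S$ with
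$\|S\|\le\frac12$ we have $|\Tr S^j|\le2^{2-j}\|S\|_2^2$ for $j\ge2$. The series of the
logarithm then gives $\det(I+S)\ge\exp(\Tr S-\|S\|_2^2)$. Next, by \eqref{e.HS},
\[
 \|\Psi-I\|_2\le\int_0^1\theta\,\|\mathrm{ad}_V\|_2\,\dd\theta\le\sqrt N\|V\|_2.
\]
Taking $S=\Psi J$, we find
\[
 \log\det(I+\Psi J)\ge\Tr J-\sqrt N\|V\|_2\|J\|_2-\|J\|_2^2
 \ge\dv V-2\|J\|_2^2-N\|V\|_2^2.
\]
Insert this into \eqref{e.degree}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.FA}]
We may assume $\|D\|=1$. Consider the random variable
\[
 T:=\|G\|_2^2=\frac{N\Im m_H}\eta,\qquad\text{which satisfies}\qquad
 \frac N{9b^2}\le T\le\frac N{\eta^2}.
\]
Let $\mathsf P$ be the real orthogonal projection of $M_N(\C)$ onto $\fg$. For a
deterministic $t$ with $0<t\le t_1:=\eta^2/(4b)$, take $V:=-t\,\mathsf P(GD)$. The
derivative of $\wt B$ in the direction $X$ is $X\wt B-\wt BX$, so
\[
 JX=t\,\mathsf P\big(GX\wt BGD-G\wt BXGD\big).
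\]
Thus $\|J\|\le2bt/\eta^2\le\frac12$. By \eqref{e.HS} and the lower bound on $T$,
\[
 \|J\|_2\le2btT,\qquad N\|V\|_2^2\le Nt^2T\le9b^2t^2T^2.
\]
By \eqref{e.trace}, $\dv V=tN^2\Re Q(D)$ in the unitary case. In the orthogonal case,
$|\Tr Y^{\mathsf T}Z|\le\|Y\|_2\|Z\|_2$ gives $\dv V=\frac12tN^2\Re Q(D)+O(tT)$. By
Lemma~\ref{l.jac} and Markov's inequality, with probability at least $1-\e{-\ell^2}$,
\begin{equation}\label{e.t}
 N^2\Re Q(D)\le C\big(T+tT^2+\ell^2/t\big).
\end{equation}

By a union bound, \eqref{e.t} holds for all $t\in\{t_1/j:1\le j\le N\}$
simultaneously, outside an event of probability at most $N\e{-\ell^2}$. We may now
choose $t$ depending on $U$. Take the largest value in this set with $t\le\ell/T$; it
exists because $t_1/N\le1/T$. Either $t=t_1$ or $t\ge\ell/(2T)$. In both cases,
\[
 N^2\Re Q(D)\le C\big(\ell T+\ell^2/\eta^2\big).
\]
Applying this to $\pm D$ and $\pm\ii D$ proves \eqref{e.FA}.
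\end{proof}

For the rest of the paper we set
\[
 \ell:=\log N,\qquad\xi\equiv\xi(z):=\frac\ell{N\eta},\qquad\eta_*:=\frac{\ell^2}N.
\]
Note that $\xi\le1/\ell=o(1)$ for $\eta\ge\eta_*$.

\begin{cor}\label{c.approx}
Fix a constant $b\ge1$ with $\|A\|,\|B\|\le b$, and a deterministic $D$ with
$\|D\|\le1$. There is an event $\Xi$ with $\P(\Xi)\ge1-N^C\e{-\ell^2}$ on which the
following holds. For every $z$ with $\eta\ge\eta_*$ and
\begin{equation}\label{e.apriori}
 |z|,\ |\omega_A^c|,\ |\omega_B^c|\le b,\qquad
 \dist(\omega_B^c,\spec A),\ \dist(\omega_A^c,\spec B)\ge1/b,
\end{equation}
we have $|m_H|\sim1$ and
\begin{equation}\label{e.approx}
 \Big|\tr D\Big(G-\frac1{A-\omega_B^c}\Big)\Big|+|m_H-m_A(\omega_B^c)|
 +|m_H-m_B(\omega_A^c)|\le C\xi(\Im m_H+\xi).
\end{equation}
\end{cor}

\begin{proof}
Consider the set of pairs $(z,w)$ with $|z|,|w|\le b$, $\eta\ge\eta_*$ and
$\dist(w,\spec A)\ge1/b$. Apply Proposition~\ref{p.FA} to the matrix $D(A-w)^{-1}$ at
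each point of an $N^{-6}$-net of this set, having at most $N^C$ points. On the net we
get
\[
 |Q(D(A-w)^{-1})|\le C\xi(\Im m_H+\xi).
\]
By the resolvent identity, both sides are $CN^3$-Lipschitz in $(z,w)$, and the right
side is at least $cN^{-2}$. So the bound holds on the whole set, with a larger $C$. We
may therefore put $w=\omega_B^c$. By \eqref{e.sum} and \eqref{e.apriori},
$|m_H|\ge1/(3b)$. Now \eqref{e.key} bounds the first term in \eqref{e.approx}.

The second term is the case $D=I$. The third is the same statement for
$U^*HU=B+U^*AU$. Indeed, $U^*$ is Haar distributed, and passing to this matrix leaves
$m_H$ unchanged and exchanges $\omega_A^c$ with $\omega_B^c$. Finally,
\eqref{e.approx} gives $|m_H|\le b+C\xi(|m_H|+\xi)$, so $|m_H|\le C$.
\end{proof}

\section{The local law}\label{s.law}

In this section we prove \eqref{e.law}. We may assume $\etaM\ge8L$. With $\tau$ from
Proposition~\ref{p.edge}, let
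\[
 \mathcal D:=\{z:\ -L\le E\le E_-+\tau,\ \eta_*\le\eta\le\etaM\},\qquad
 \Lambda:=|\omega_A^c-\omega_A|+|\omega_B^c-\omega_B|.
\]
On $\mathcal D$, the functions $\omega_B$ and $\omega_A$ are bounded, and their
distances to $\spec A$ and $\spec B$, respectively, are at least a constant
$c_1\in(0,\tau]$. For $\eta\le\tau$ this is Proposition~\ref{p.edge}$(i)$. For
$\eta\ge\tau$ it follows from Lemma~\ref{l.global} and from
$\Im\omega_A,\Im\omega_B\ge\eta$. In particular $|m|\le1/c_1$. We decrease the constant
$\delta$ of Proposition~\ref{p.edge} so that $\delta\le c_1/2$.

Call $z\in\mathcal D$ \emph{admissible} if $\Lambda(z)\le\delta$ or $\eta=\etaM$. There
is a constant $b$ such that every admissible $z$ satisfies \eqref{e.apriori} and
\begin{equation}\label{e.im}
 \Im\omega_A^c,\ \Im\omega_B^c\ge\tau/2\qquad\text{if }\eta\ge\tau.
\end{equation}
This is clear if $\Lambda\le\delta$. If $\eta=\etaM$, then $\Im m_H\ge1/(4\eta)$ and
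$|\tr AG|,|\tr\wt BG|\le L/\eta$, so $\omega_A^c$ and $\omega_B^c$ are within
$4L\le\eta/2$ of $z$.

Let $\Xi$ be the event of Corollary~\ref{c.approx} for this $b$. \emph{From now on we
fix $U\in\Xi$, and all arguments are deterministic.}

\begin{pro}\label{p.law}
On $\Xi$ we have, for all $z\in\mathcal D$,
\begin{equation}\label{e.strong}
 \Lambda+|m_H-m|+\Big|\tr D\Big(G-\frac1{A-\omega_B}\Big)\Big|\le\frac{C\log N}{N\eta}.
\end{equation}
\end{pro}

Since $N^C\e{-\ell^2}$ decays faster than any power of $N$, this implies \eqref{e.law}.

\begin{proof}
We claim that $\Lambda(z)\le C\xi(z)$ whenever the whole vertical segment from $z$ to
$E+\ii\etaM$ is admissible.

\smallskip\noindent\textbf{Case 1: $\eta\ge\tau$.}
Apply Lemma~\ref{l.global} with $(w_1,w_2)=(\omega_A^c,\omega_B^c)$. These points lie in
a fixed compact subset of $\C^+$, by \eqref{e.apriori} and \eqref{e.im}. By
\eqref{e.sum} and Corollary~\ref{c.approx}, $r_1=1/m_A(\omega_B^c)-1/m_H=O(\xi)$, and
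likewise $r_2=O(\xi)$. Hence $\Lambda\le C\xi$.

\smallskip\noindent\textbf{Case 2: $\eta<\tau$.}
On the segment $\mathcal L$ from $z$ to $E+\ii\tau$, apply
Proposition~\ref{p.edge}$(iii)$ with $(w_1,w_2)=(\omega_A^c,\omega_B^c)$. Then $u=m_H$
by \eqref{e.sum}, and $r\le C\xi(\Im m_H+\xi)\le C\xi$ by Corollary~\ref{c.approx}. So
the continuous function $v=\phi_N(m_H)$ satisfies, for some constant $C_0\ge1$,
\begin{equation}\label{e.quad}
 |v-s|\,|v+s|\le C_0\,\xi(|\Im v|+\xi).
\end{equation}
The larger of the two factors on the left is at least $|v|$. If it is also at least
$\xi$, then dividing by it shows that the smaller factor is at most $2C_0\xi$. Otherwise
both factors are below $\xi$. Thus at each point of $\mathcal L$,
\begin{equation}\label{e.dich}
 |v-s|\le2C_0\xi\qquad\text{or}\qquad|v+s|\le2C_0\xi.
\end{equation}

If $|s|\le2C_0\xi$ at $z$, then either alternative gives $|v-s|\le6C_0\xi$ at $z$.
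Otherwise $|s|>2C_0\xi$ on all of $\mathcal L$, because $|s|$ increases and $\xi$
decreases with $\eta$. The alternatives in \eqref{e.dich} then split $\mathcal L$ into
two disjoint closed sets, so one of them holds throughout. At $E+\ii\tau$ we have
$|s|\ge\sqrt\tau$, and $|v-s|\le C\Lambda=o(1)$ by Case~1. So the first alternative is
the one that holds. In all cases $|v-s|\le6C_0\xi$ at $z$, and \eqref{e.stab} gives
$\Lambda(z)\le C\xi(z)$. This proves the claim.

\smallskip
Now fix $E$. The point $E+\ii\etaM$ is admissible, $\Lambda$ is continuous, and
$C\xi\le\delta/2$ on $\mathcal D$. By the claim, $\Lambda$ cannot reach the value
$\delta$ as $\eta$ decreases from $\etaM$ to $\eta_*$. Hence all of $\mathcal D$ is
admissible, and $\Lambda\le C\xi$ on $\mathcal D$. The other two bounds in
\eqref{e.strong} follow from Corollary~\ref{c.approx} and
$\|(A-\omega_B^c)^{-1}-(A-\omega_B)^{-1}\|\le C\Lambda$.
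\end{proof}

The proof also shows that, on $\Xi$, $|m_H|\le C$ on $\mathcal D$, and that
\eqref{e.quad} and $|v-s|\le6C_0\xi$ hold on $\mathcal D\cap\mathcal R$.

\section{Outside the spectrum, and rigidity of the eigenvalues}\label{s.rig}

It remains to prove \eqref{e.out} and Theorem~\ref{t.rig}. We continue to work on $\Xi$.

\begin{lem}\label{l.outlier}
On $\Xi$ we have $\lambda_1\ge E_N-\ell^5N^{-2/3}$.
\end{lem}

\begin{proof}
Let $-L\le E\le E_N-\ell^5N^{-2/3}$ and $\eta=N^{-2/3}$, so that $\xi=\ell N^{-1/3}$.
Then $|s|\ge\sqrt{E_N-E}\ge\ell^{3/2}\xi$. Since $|v-s|\le6C_0\xi$, we get
$|v+s|\ge|s|$, and \eqref{e.quad} gives
\[
 |\Im v|\le\Im s+|v-s|\le\Im s+\frac{C_0\xi}{|s|}\big(|\Im v|+\xi\big).
\]
The term with $|\Im v|$ on the right can be absorbed. Also
$\Im s\le\eta/\sqrt{E_N-E}$. By \eqref{e.stab},
\[
 N\eta\Im m_H\le CN\eta\,\frac{\eta+\xi^2}{\sqrt{E_N-E}}\le C\ell^{-1/2}<1.
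\]
An eigenvalue at $E$ would give $N\eta\Im m_H\ge1$. As $\lambda_1>-L$, the lemma
follows.
\end{proof}

\begin{proof}[Proof of \eqref{e.out}]
Let $z$ be as in the statement. By Proposition~\ref{p.edge}$(ii)$ and
Assumption~\ref{a.2}, $\kappa_N:=E_N-E$ satisfies $\kappa_N\sim\kappa$ and
$\kappa_N\ge4\ell^5N^{-2/3}$. Put $\rho:=\min\{\kappa_N/2,1\}\sim\kappa$. If
$\eta\ge\rho$, then \eqref{e.out} follows from \eqref{e.strong}. So let $\eta<\rho$.

By Lemma~\ref{l.outlier}, the disc $|\zeta-E|\le\rho$ lies to the left of the supports
of $\mu_H$ and $\mu_A\boxplus\mu_B$, at distance at least $\kappa_N/4\ge\eta_*$. So
$f:=m_H-m$ is analytic on this disc, and $f(\bar\zeta)=\overline{f(\zeta)}$. We claim
that on the disc
\begin{equation}\label{e.disc}
 |\Im\zeta|\,|f(\zeta)|\le C\ell^2/N.
\end{equation}
For $|\Im\zeta|\ge\eta_*$ this follows from \eqref{e.strong}, since $\Re\zeta\ge-L$.
Moreover, for $x\ge\Re\zeta+\eta_*$,
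\[
 \frac1{|x-\zeta|}\le\frac1{x-\Re\zeta}\le2\Re\frac1{x-\Re\zeta-\ii\eta_*}.
\]
Integrate this against the two measures. As $m_H$ and $m$ are bounded on $\mathcal D$,
we get $|f|\le C$ on the disc. This proves \eqref{e.disc} for $|\Im\zeta|<\eta_*$.

On the circle $|\zeta-E|=\rho$ we have $|(\zeta-E)^2-\rho^2|=2\rho|\Im\zeta|$. The
maximum principle for $((\zeta-E)^2-\rho^2)f(\zeta)$, evaluated at $\zeta=z$, gives
$(\eta^2+\rho^2)|f(z)|\le C\rho\ell^2/N$. Hence
\[
 |m_H(z)-m(z)|\le\frac{C(\log N)^2}{N(\kappa+\eta)}.
\]
This completes the proof of Theorem~\ref{t.law}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rig}]
Let $n_H$ and $n$ be the distribution functions of $\mu_H$ and $\mu_A\boxplus\mu_B$. We
compare them by Pleijel's argument \cite{Ple}. For $-L<x\le E_-+\tau$, let $\Gamma$ be
the polygonal path through $-L$, $-L+\ii$, $x+\ii$ and $z_*:=x+\ii\eta_*$, in this order.
For $t>-L$ and $y:=(t-x)/\eta_*$ we have
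$\Im\int_\Gamma(t-\zeta)^{-1}\dd\zeta=\operatorname{arccot}y\in(0,\pi)$, and
\[
 \Big|\pi\mathbf 1(y\le0)-\operatorname{arccot}y+\frac y{1+y^2}\Big|\le\frac C{1+y^2},
 \qquad\frac{y+\ii}{1+y^2}=\frac{\eta_*}{t-z_*}.
\]
Integrating in $t$, we obtain for $\mu=\mu_H$ and for $\mu=\mu_A\boxplus\mu_B$
\[
 \Big|\pi\mu((-\infty,x])-\Im\int_\Gamma m_\mu(\zeta)\,\dd\zeta\Big|
 \le C\eta_*|m_\mu(z_*)|\le C\eta_*.
\]
The initial piece of $\Gamma$, of length $\eta_*$, is at distance at least $1$ from both
supports. On the rest of $\Gamma$ we use \eqref{e.strong}. This yields
\begin{equation}\label{e.count}
 |n_H(x)-n(x)|\le C\ell^2/N,\qquad x\le E_-+\tau.
\end{equation}

Let $i\le cN$ with $c$ small. By Proposition~\ref{p.edge}$(ii)$ and \eqref{e.count},
$\lambda_i,\gamma_i^*,\gamma_i\le E_-+\tau/2$. Since $n$ is continuous there,
$|n(\lambda_i)-i/N|\le C\ell^2/N$. The square-root behavior of the density gives
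$\gamma_i^*-E_N\sim(i/N)^{2/3}$. Together with
$|p^{3/2}-q^{3/2}|\ge\sqrt q\,|p-q|$ for $p,q\ge0$, it also gives
\begin{equation}\label{e.quant}
 |x-\gamma_i^*|\le C(N/i)^{1/3}\,|n(x)-i/N|,\qquad E_N\le x\le E_-+\tau.
\end{equation}
If $\lambda_i\ge E_N$, take $x=\lambda_i$. If $\lambda_i<E_N$, then $n(\lambda_i)=0$, so
$i\le C\ell^2$, and $|\lambda_i-\gamma_i^*|\le C\ell^5N^{-2/3}$ by
Lemma~\ref{l.outlier}. In both cases
\[
 |\lambda_i-\gamma_i^*|\le C\ell^6\,i^{-1/3}N^{-2/3}.
\]
Finally, $\gamma_i\ge E_-+cN^{-2/3}\ge E_N$. The densities are bounded below $E_-+\tau$,
so Proposition~\ref{p.classical}$(iv)$ gives $|n(\gamma_i)-i/N|\le C\bd$. By
\eqref{e.quant}, $|\gamma_i-\gamma_i^*|\le C\bd\,(N/i)^{1/3}\prec i^{-1/3}N^{-2/3}$.
\end{proof}

\appendix
\section{Inversion near an interval}

For a compact real interval $\mathcal J$, write
$\mathcal J_\rho:=\{w\in\C:\dist(w,\mathcal J)<\rho\}$. This is a convex set.

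\begin{lem}\label{l.inv}
Let $f$ and $f_N$ be analytic on a fixed complex neighborhood of $\mathcal J$, and real
on the real axis. Suppose that $f'>0$ on $\mathcal J$ and that $f_N\to f$ uniformly.
For every sufficiently small $\rho>0$ there is $\rho'>0$ such that, for large $N$:
\begin{itemize}
\item[$(i)$] on $\mathcal J_\rho$ we have $|f_N(w)-f_N(w')|\sim|w-w'|$, and
$\Im f_N(w)/\Im w\sim1$ for $w\notin\R$;
\item[$(ii)$] $f_N(\mathcal J_\rho)\supset f(\mathcal J)_{\rho'}$, and on the latter set
$f_N^{-1}$ is analytic, is real on the real axis, and satisfies
$|f_N^{-1}-f^{-1}|\le C\sup|f_N-f|$.
\end{itemize}
\end{lem}

\begin{proof}
By Cauchy's estimate, $c\le\Re f_N'\le|f_N'|\le C$ on $\mathcal J_{2\rho}$, for small
$\rho$ and large $N$. Integrating $f_N'$ along the segments $[w',w]$ and $[\Re w,w]$
gives $(i)$. For $x\in\mathcal J$ we have $|f_N(w)-f_N(x)|\ge c\rho$ on the circle
$|w-x|=\rho$. By Rouch\'e's theorem, $f_N(\mathcal J_\rho)$ contains the open disc of
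radius $c\rho$ around $f_N(x)$. So we may take $\rho'=c\rho/2$. The inverse is analytic
because $f_N$ is injective, and it is real on the real axis by $(i)$. All this applies
to $f$ as well. If $f_N(w_N)=f(w)$ with $w,w_N\in\mathcal J_\rho$, then
$c|w_N-w|\le|f_N(w_N)-f_N(w)|=|f(w)-f_N(w)|$.
\end{proof}

\end{document}
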